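\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Kb}{{\bar K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Self-consistent strange mesons with exact energy weighted sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K$ and $\bar K$ spectral functions in nuclear matter are derived from a single crossing-symmetric propagator, which contains the coupled-channel chiral ladders of both strangeness sectors and $p$-wave hyperon-hole excitations. We prove that the self-consistent equations have a positive solution at any density and temperature for which two explicit stability conditions hold. All its energy moments are finite, and it satisfies the energy weighted sum rules of every order exactly. In cold matter the solution is unique. For the standard chiral coupling and cutoff, each iteration multiplies the error by at most $\min(0.8,\,0.1\rho/\rho_0)$. The $m_1^{(-)}$ sum rule, which vanishes for a bounded self-energy, lies between $-143$ and $-28$~MeV at $\rho_0$. We also prove that, without the crossed ladders, the $m_0^{(+)}$ sum rule for mesons at rest in cold matter is strictly exceeded, however accurately the equations are solved.
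\end{abstract}

\end{frontmatter}

\section{Introduction}

Kaonic atoms, heavy-ion collisions and neutron stars all probe the propagation of strange mesons through baryonic matter \cite{review}. The $\Lambda(1405)$ makes the antikaon problem nonperturbative already at low density, so that Pauli blocking \cite{Koch} has to be combined with a self-consistent dressing of the intermediate antikaon \cite{Lutz,RO}. This scheme has been extended to higher partial waves and finite temperature \cite{LK,TCR,CTAB} and, recently, to multinucleon absorption \cite{abs}. In these works the nonlinear equations are solved by numerical iteration.

Energy weighted sum rules (EWSRs) were proposed as a test of such calculations by Cabrera, Polls, Ramos and Tolos \cite{ewsr,source}. They found good numerical agreement for the three lowest rules in cold matter, and they also pointed out what remained unsatisfactory. The model breaks crossing symmetry, so the $m_{-1}$ rule has two different right-hand sides, and neither is reproduced well at finite temperature. The $m_1^{(-)}$ rule was compatible with zero only if a 10\% error was allowed in the spectral functions near 1~GeV, and $m_1^{(+)}$ was not evaluated. For vacuum amplitudes, an approximate crossing symmetry is obtained by the matching of Ref.~\cite{LKol}.

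To our knowledge it has not been shown that the in-medium equations have a causal solution, or only one. Neither property is automatic. Unitarized chiral amplitudes can have complex poles on the physical sheet \cite{BNW}, and self-consistent Dyson equations can have several solutions \cite{Tand}. The closest rigorous results concern electrons. Existence in iterated-perturbation dynamical mean-field theory was proved with Nevanlinna functions and a compactness argument \cite{CKP}. Local uniqueness for the $GW^0$ equations at weak coupling was proved by a contraction on the imaginary axis \cite{CGS}. We borrow both strategies.

In this paper we add the crossed ladders to the kaon self-energy and prove that the resulting equations have a solution obeying all the EWSRs. In cold matter we obtain uniqueness at the physical coupling, without expanding in the density. Finally, we show that omitting the crossed ladders produces a violation of definite sign.

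\section{Kaon self-energies in nuclear matter}
\label{model}

\subsection{Self-consistent equations}

We consider symmetric matter with nucleon energies $E(\vec p)$, Fermi distribution $n(\vec p)$ and density $\rho=4\int_p n$, where $\int_p=\int d^3p/(2\pi)^3$. The average over nucleon momentum and meson-nucleon isospin is
\[
\langle X\rangle=\frac1\rho\int_p n(\vec p)\,[X^{I=0}+3X^{I=1}] .
\]
The meson $a=\Kb,K$ has mass $m$, complex energy $z$ and momentum $\vec q$. Channel 1 is $aN$, and the channels $i\ge2$ are inelastic. With $\sqrt s=M_N+z$, the Weinberg-Tomozawa vertex is
\begin{equation}
V_{ij}(z)=-\gamma\,C_{ij}\Big(z-\frac{\delta_i+\delta_j}{2}\Big),\qquad \gamma=\frac1{2f^2},\qquad \delta_i=M_i-M_N .
\label{WT}
\end{equation}
For $I=0,1$ one has $C_{11}=3,1$ in the $\Kb N$ sector and $C_{11}=0,-2$ in the single $KN$ channel \cite{OR}. We first treat $V=-zA$, where $A$ is any real symmetric matrix with $A_{11}=\gamma C_{11}$. The choice
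\begin{equation}
A_{ij}=\gamma\,C_{ij}\Big(1-\frac{\delta_i+\delta_j}{2m}\Big)
\label{matched}
\end{equation}
reproduces Eq.~(\ref{WT}) in all channels at $z=m$, and in the elastic channel at all energies. The complete energy dependence of Eq.~(\ref{WT}) is restored for cold matter in Sec.~\ref{full}.

The amplitude is ${\cal T}=(1-VG)^{-1}V$. The diagonal matrix $G$ contains the loops $G_i=\int d\mu_i(x)/(z-x)$, where $\mu_i$ is a positive measure of total weight $\nu_i$, depending on $\vec p$ and $\vec q$. The elastic loop involves the unknown spectral function,
\begin{equation}
G_{1}(z)=\int_{k<\Lambda}w(\vec p+\vec q-\vec k)\int_0^\infty\frac{d\omega\,S_a(\omega,\vec k)}{z-\omega-\Delta},\qquad
\Delta=E(\vec p+\vec q-\vec k)-E(\vec p).
\label{loop}
\end{equation}
The Pauli and kinematic weight $w$ obeys $0\le w\le1-n$ and is continuous away from the Fermi surface. Spectral functions are understood as measures, so they may contain $\delta$ peaks.

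The remaining ingredients are fixed inputs, on which we make three assumptions.
\begin{enumerate}
\item[(a)] $E$ increases with $|\vec p|$, and $|E(\vec p)-E(\vec p\,')|\le|\vec p-\vec p\,'|$. For bounded $q$, the inelastic measures $\mu_i$ are supported in a bounded interval independent of $\vec p$. At $T=0$ they are supported in $x>0$. They may include dressed pions and baryon mean fields.
\item[(b)] The $p$-wave self-energy is $\Pi^p(z)=\Pi^p(0)+z\int d\lambda(x)/(z-x)$. The measure $\lambda$ is positive, has no atom at $0$, and has bounded weight and support for bounded $q$. At $T=0$ it is supported in $x>0$. The function $\Omega_q^2=m^2+q^2+\Pi^p(0,\vec q)$ is continuous and positive.
\item[(c)] Let $\bar\nu_1=\int_{k<\Lambda}(2\Omega_k)^{-1}$, and let $\bar\nu_i\ge\nu_i$ be positive constants for $i\ge2$. In each sector the matrix $N=\bar\nu^{-1}+A$ is positive definite, where $\bar\nu={\rm diag}(\bar\nu_i)$.
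\end{enumerate}
Hyperon-hole Lindhard functions with a common baryon chemical potential have the form (b), because $(n_N-n_Y)/(E_Y-E_N)\ge0$. The two stability conditions are $\Omega_q^2>0$, which excludes a static instability, and $N>0$, which will exclude complex poles.

We call a pair $S=(S_\Kb,S_K)$ of positive spectral functions \emph{admissible} if, for $k<\Lambda$,
\begin{equation}
\int_0^\infty\! d\omega\,\frac{S_a}{\omega}\le\frac1{\Omega_k^2},\qquad
\int_0^\infty\! d\omega\,S_a\le\frac1{2\Omega_k},\qquad
\int_0^\infty\! d\omega\,\omega S_a\le1 .
\label{adm}
\end{equation}
An example is $S_a=\delta(\omega-\Omega_k)/2\Omega_k$. Admissibility implies $\nu_1\le\bar\nu_1$. We show in Sec.~\ref{ladder} that it also implies
\begin{equation}
{\cal T}_{11}(z)=-zA_{11}+z^2\int\frac{dr(x)}{z-x}
\label{rep}
\end{equation}
with a finite positive measure $r$. The self-energy is then defined as
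\begin{equation}
\Pi(z)=\Pi^p(z)-b_\Kb z+\rho z^2\left\langle\int\frac{\phi(x)\,dr_\Kb(x)}{z-x}-\int\frac{\phi(x)\,dr_K(x)}{z+x}\right\rangle ,
\label{Pi}
\end{equation}
where $b_a=\rho\langle A_{a,11}\rangle$, so that $b_\Kb=-b_K=3\gamma\rho/2$. The function $\phi(x)=1-e^{-x/T}$ is the detailed-balance factor that converts a loss rate into a damping rate, and $\phi=1$ at $T=0$.

In cold matter, Eq.~(\ref{Pi}) reads
\begin{equation}
\Pi(z)=\Pi^p(z)+\rho\,\langle{\cal T}_{\Kb,11}(z)+{\cal T}_{K,11}(-z)-V_{K,11}(-z)\rangle .
\label{Pi0}
\end{equation}
This is the usual $\Kb N$ ladder plus the crossed $KN$ ladder, with their common Born term counted once. Adding channels and removing their overlap is familiar from the fluctuation-exchange approximation \cite{BS}. Both spectral functions are read from one propagator,
\begin{equation}
D(z)=\frac1{z^2-m^2-q^2-\Pi(z)}=\int_0^\infty d\omega\left[\frac{S_\Kb(\omega,\vec q)}{z-\omega}-\frac{S_K(\omega,\vec q)}{z+\omega}\right].
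\label{Dyson}
\end{equation}
The second equality is proved in Sec.~\ref{rules}. Equations (\ref{loop}), (\ref{Pi}) and (\ref{Dyson}) define one iteration, $S\mapsto\Phi(S)$. A \emph{solution} is an admissible fixed point of $\Phi$.

\subsection{Analytic structure of the ladder}
\label{ladder}

We write ${\cal T}=-zA+z^2ARA$, with $R=(G^{-1}+zA)^{-1}=(1+zGA)^{-1}G$. If some $\nu_i$ vanishes, the corresponding row and column of $R$ are zero, and inverses below are taken on the remaining channels.

For $\im z>0$, the Cauchy-Schwarz inequality gives $|G_i|^2\le-\nu_i\im G_i/\im z$. Therefore
\[
\im(G^{-1}+zA)\ge(\nu^{-1}+A)\im z\ge N\im z>0 .
\]
Hence $R$ is analytic in the upper half-plane and $\im R\le0$. Moreover, $iyR(iy)\to(\nu^{-1}+A)^{-1}$ as $y\to\infty$. By Nevanlinna's theorem \cite{Akh}, a function with these three properties is the Cauchy transform of a positive measure whose weight is that limit. Applied to $(ARA)_{11}$, this proves Eq.~(\ref{rep}), with total weight
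\[
|r|=[A(\nu^{-1}+A)^{-1}A]_{11}\le(AN^{-1}A)_{11}.
\]
Let $Y$ denote the inelastic block and $v=A_{Y1}$. The identity $A-AN^{-1}A=\bar\nu^{-1}-\bar\nu^{-1}N^{-1}\bar\nu^{-1}$ and the Schur complement formula for $(N^{-1})_{11}$ give
\begin{equation}
A_{11}-|r|\ \ge\ \bar t\equiv\frac{\bar a}{1+\bar a\bar\nu_1},\qquad \bar a=A_{11}-v^TN_Y^{-1}v .
\label{tbar}
\end{equation}

Next we locate the support of $r$. Since $|\Delta|\le q+\Lambda$, all the $\mu_i$ are supported in some half-line $[-\ell,\infty)$, with $\ell\ge0$ independent of $\vec p$. For $z=-y<-\ell$,
\[
-(G^{-1}+zA)\ge(y-\ell)\bar\nu^{-1}+yA=yN-\ell\bar\nu^{-1}.
\]
This is positive for $y>c\ell$, with a constant $c\ge1$, so $r$ is supported in $[-c\ell,\infty)$. In particular, $\phi$ is bounded on its support. At $T=0$ Pauli blocking enforces $\Delta\ge0$, and we can take $\ell=0$.

Finally, a positive measure on such a half-line has $j$ finite moments if and only if its Cauchy transform has an asymptotic expansion through order $z^{-j-1}$ as $z\to-\infty$. This follows by induction and monotone convergence. Now $zR=(1+zGA)^{-1}zG$ is an analytic function of $zG$ near $\nu$, and $(1+\nu A)^{-1}$ is bounded on $0\le\nu\le\bar\nu$. Thus, if the moments of $S_a$ up to order $j$ are bounded uniformly in $k$, those of $r$ are bounded uniformly in $\vec p$ and in bounded $q$. For admissible input this applies with $j=1$.

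\section{Energy weighted sum rules to all orders}
\label{rules}

We combine the two ladders in the signed measure $d\sigma(x)=\rho\langle\phi(x)dr_\Kb(x)-\phi(-x)dr_K(-x)\rangle$, where $dr_K(-x)$ denotes the reflected positive measure. We then define
\begin{equation}
B=b_\Kb-\int d\sigma,\qquad d\kappa=d\lambda+x\,d\sigma,\qquad c_j=\Omega_q^2\delta_{j0}+\int x^jd\kappa .
\label{defs}
\end{equation}
The measure $\kappa$ is positive because $x\phi(x)\ge0$. It is finite by Sec.~\ref{ladder}, and it has no atom at zero. The left-hand sides of the EWSRs are
\[
{\cal M}_j=\int_0^\infty d\omega\,\omega^{j+1}\,[S_\Kb+(-1)^jS_K] .
\]
In the notation of Refs.~\cite{ewsr,source}, $j=-2,-1,0,1,2$ correspond to $m_{-1}$, $m_0^{(-)}$, $m_0^{(+)}$, $m_1^{(-)}$, $m_1^{(+)}$.

\begin{result}
Under (a)--(c) a solution exists, at any $\rho>0$ and $T\ge0$. For every solution and every $\vec q$, all the ${\cal M}_j$ with $j\ge-2$ converge absolutely, and
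\begin{gather}
{\cal M}_{-2}=\frac1{m^2+q^2+\Pi(0,\vec q)}=\frac1{\Omega_q^2},\qquad {\cal M}_{-1}=0,\qquad {\cal M}_0=1,\label{low}\\
{\cal M}_j=-B{\cal M}_{j-1}+\sum_{l=0}^{j-2}c_l\,{\cal M}_{j-2-l}\qquad(j\ge1).\label{high}
\end{gather}
Equation (\ref{low}) already holds after each iteration from an admissible pair.
\end{result}

We begin with a single iteration. Using $z/(z-x)=1+x/(z-x)$ in Eq.~(\ref{Pi}), we find
\begin{equation}
F(z)\equiv\frac1{zD(z)}=z+B-\frac{\Omega_q^2}{z}-\int\frac{d\kappa(x)}{z-x}.
\label{F}
\end{equation}
Since $\im F\ge\im z$ in the upper half-plane and $F(iy)/iy\to1$, Nevanlinna's theorem gives
\[
zD(z)=\int\frac{dP(\omega)}{z-\omega}
\]
with a probability measure $P$. As $y\to0$ we have $iyF(iy)\to-\Omega_q^2$, while $\re D(iy)=-\int dP/(y^2+\omega^2)$. Monotone convergence gives $\int dP/\omega^2=\Omega_q^{-2}$. Dominated convergence then gives $\int dP/\omega=-\lim_{y\to0} iyD(iy)=0$. It follows that
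\[
D(z)=\int\frac{dP(\omega)}{\omega}\Big[\frac1{z-\omega}-\frac1z\Big]=\int\frac{dP(\omega)}{\omega\,(z-\omega)} .
\]
This is Eq.~(\ref{Dyson}), with $\omega S_\Kb\,d\omega=dP(\omega)$ and $\omega S_K\,d\omega=dP(-\omega)$ for $\omega>0$. Both spectral functions are positive and ${\cal M}_j=\int\omega^jdP$, which proves Eq.~(\ref{low}). The two spectral functions have equal areas, whose sum is $\int dP/|\omega|\le1/\Omega_q$ by Cauchy-Schwarz. Thus every positive pair obeying Eq.~(\ref{low}) is admissible, and $\Phi$ maps admissible pairs to admissible pairs.

To obtain a fixed point, we regard each $S_a$ as a measure on $(0,\infty)\times\{k\le\Lambda\}$ and impose Eq.~(\ref{adm}) against all nonnegative continuous functions of $\vec k$. The admissible set is then convex, and it is compact and metrizable in the weak-$*$ topology. The first and third bounds in Eq.~(\ref{adm}) prevent weight from escaping to $\omega=0$ or $\infty$. The second prevents it from concentrating on the Fermi surface.

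Consequently, along a convergent sequence of inputs, $G_1(z)$ converges for every $\vec p$, $\vec q$ and nonreal $z$. So does $(ARA)_{11}$, which means that $r$ converges against continuous functions vanishing at infinity. The functions $\phi(x)/(z\mp x)$ are of this kind on $[-c\ell,\infty)$. Dominated convergence in $\vec p$ shows that $\Pi(z)$ converges, and hence that $P$ converges weakly for each $\vec q$. Dominated convergence in $\vec q$ shows that $\Phi$ is continuous. By the Schauder-Tychonoff theorem, a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. One more application of Eq.~(\ref{Dyson}) defines the solution at all $\vec q$.

For the higher rules, suppose that a solution has moments up to order $2l+1$, uniformly in $k<\Lambda$. This is true for $l=0$. Then $r$ has $2l+1$ moments and $\kappa$ has $2l$. By Eq.~(\ref{F}), $1/F$ has an expansion with real coefficients through order $z^{-2l-3}$ along the imaginary axis. The Hamburger-Nevanlinna theorem (Theorem 3.2.1 of Ref.~\cite{Akh}) states that $P$ then has $2l+2$ moments, equal to these coefficients. The coefficients are polynomials in uniformly bounded quantities, so $S$ has $2l+3$ moments, again uniformly. By induction all moments are finite. Comparing powers of $z$ in $F(z)\sum_j{\cal M}_jz^{-j-1}=1$ gives Eq.~(\ref{high}) and completes the proof.

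The first two of the higher rules are
\begin{equation}
m_1^{(-)}=-B,\qquad m_1^{(+)}=\Omega_q^2+B^2+\int d\kappa .
\label{m1}
\end{equation}
They reduce to those of Ref.~\cite{ewsr} when $\Pi$ tends to a constant at high energy, that is, when $B=0$. We shall see that $B>0$ for the chiral vertex in cold matter.

\section{Self-consistent kaons in cold matter}

\subsection{Uniqueness and convergence}

We measure the distance between two admissible pairs in imaginary time. With $s_a(\tau,\vec k)=\int_0^\infty d\omega\,e^{-\omega\tau}S_a$, we set
\[
d(S,S')=\int_{k<\Lambda}\Big[\sum_a\int_0^\infty d\tau\,|s_a-s'_a|^2\Big]^{1/2}.
\]
This is finite by Eq.~(\ref{adm}), and it vanishes only if $S=S'$ for almost all $\vec k$.

\begin{result}
Let $T=0$ and assume (a)--(c). Suppose that
\begin{equation}
\gamma\bar\nu_1\le\tfrac15,\qquad \bar t^{\,0}\ge0,\qquad\bar t^{\,1}\ge0,\qquad \bar t^{\,0}+3\bar t^{\,1}\ge2\gamma ,
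\label{cond}
\end{equation}
where $\bar t^{\,I}$ is given by Eq.~(\ref{tbar}) in the $\Kb N$ sector. Then, for all admissible $S$ and $S'$,
\begin{equation}
d(\Phi S,\Phi S')\le L\,d(S,S'),\qquad
L=\gamma\bar\nu_1\min\Big(3\sqrt2,\ \frac{9\gamma\rho}{2\min_{k\le\Lambda}\Omega_k}\Big)<0.85 .
\label{L}
\end{equation}
The solution is unique, and the iteration converges to it from every admissible start. It satisfies $-5\gamma\rho/2\le m_1^{(-)}\le-\gamma\rho/2$.
\end{result}

The bound is uniform in density because the medium adds to $F(iy)$ a real part proportional to $\rho$, which compensates the factor $\rho$ in the self-energy. To show this, we put $z=iy$ with real $y\ne0$ and write
\[
{\cal T}_{11}=-zt,\qquad t=A_{11}-\xi,\qquad \xi(z)=\int\frac{z\,dr(x)}{z-x}.
\]
Replacing $z$ by $-z$ only conjugates these functions. On the imaginary axis $|z/(z-x)|^2=\re[z/(z-x)]\le1$, so Cauchy-Schwarz gives
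\begin{equation}
0\le\re\xi\le|r|,\qquad |t|^2\le A_{11}^2+(|r|-2A_{11})\re\xi .
\label{disc}
\end{equation}

Let $u_a=(|t_a^0|^2+3|t_a^1|^2)/4$. For the antikaon, $\bar t^{\,I}\ge0$ implies $|r|\le A_{11}$. Hence $|t|\le A_{11}$ and $u_\Kb\le3\gamma^2$. For the kaon only $I=1$ contributes, with $A_{11}=-2\gamma$ and $|r|\le4\gamma^2\bar\nu_1/(1-2\gamma\bar\nu_1)\le4\gamma/3$. The quantity $\eta=3\re\xi_K^1/(4\gamma)$ thus lies in $[0,1]$, and Eq.~(\ref{disc}) gives $u_K\le\gamma^2(3+16\eta/3)$. Squaring, $u_K^2\le\gamma^4(9+61\eta)$, so that
\begin{equation}
\Theta^2\equiv\sum_a\langle u_a^2\rangle\le\gamma^4\,(18+61\langle\eta\rangle)\le\gamma^4\min\Big[72\big(\tfrac12+\langle\eta\rangle\big)^2,\ 81\Big].
\label{Theta}
\end{equation}

On the other hand, Eq.~(\ref{Pi0}) gives
\[
F(z)=z-\frac{\Omega_q^2}z+\int\frac{d\lambda(x)}{x-z}+\rho\,\langle t_\Kb(z)+\xi_K(-z)\rangle .
\]
The $p$-wave term has a nonnegative real part, and $\re t_\Kb^I\ge\bar t^{\,I}$. Together with Eq.~(\ref{F}), this yields
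\[
\re F\ge\gamma\rho\big(\tfrac12+\langle\eta\rangle\big),\qquad |\im F|\ge|y|+\Omega_q^2/|y|\ge2\Omega_q .
\]
Thus $|F|^2\ge4\Omega_q\re F$ and $|F|^2\ge4\Omega_q^2$. With Eq.~(\ref{Theta}) we obtain
\begin{equation}
\frac{\rho\,\Theta}{|F|^2}\le\chi_q\equiv\frac{\gamma}{2\Omega_q}\min\Big(3\sqrt2,\ \frac{9\gamma\rho}{2\Omega_q}\Big).
\label{chi}
\end{equation}

We now compare two inputs, whose elastic loops differ by $\delta G_a$. We have ${\cal T}_{11}-{\cal T}'_{11}=z^2tt'\delta G_a$ and $D-D'=(\Pi-\Pi')/(z^2FF')$. Applying Cauchy-Schwarz first in isospin and then in $a$ and $\vec p$, we get
\begin{equation}
|D-D'|\le\frac{\rho\sum_a\langle\sqrt{u_au_a'}\,|\delta G_a|\rangle}{|FF'|}
\le\frac{\rho\sqrt{\Theta\Theta'}}{|FF'|}\Big[\sum_a\langle|\delta G_a|^2\rangle\Big]^{1/2}
\le\chi_q\Big[\sum_a\langle|\delta G_a|^2\rangle\Big]^{1/2}.
\label{dD}
\end{equation}
Equation (\ref{loop}) can be written as $-G_1(iy)=\int_0^\infty d\tau\,e^{iy\tau}\int_{k<\Lambda}w\,e^{-\Delta\tau}s_a$. At $T=0$ we have $we^{-\Delta\tau}\le1$. The Plancherel and Minkowski inequalities then give, for every occupied $\vec p$,
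\[
\sum_a\int\frac{dy}{2\pi}|\delta G_a|^2\le d(S,S')^2 .
\]
For the output pair, Eq.~(\ref{Dyson}) gives $-D(iy)=\int_0^\infty d\tau\,(e^{iy\tau}s_\Kb+e^{-iy\tau}s_K)$. Hence the integrand of $d(\Phi S,\Phi S')$ at momentum $\vec q$ is
\begin{equation}
\Big[\int\frac{dy}{2\pi}|D-D'|^2\Big]^{1/2}\le\chi_q\,d(S,S').
\label{pointq}
\end{equation}
Integration over $q<\Lambda$ proves Eq.~(\ref{L}).

A fixed point exists by Result 1. It is therefore unique, and the error after $j$ iterations is at most $L^j$ times the initial one. The functions $zD(z)$ are bounded by $1/\im z$. By Eq.~(\ref{pointq}) and Montel's theorem they converge throughout the upper half-plane for every $\vec q$, so the spectral measures on the real axis converge weakly.

Finally, $B=\rho\langle A_{\Kb,11}-|r_\Kb|\rangle+\rho\langle|r_K|\rangle$. The first average lies in $[\gamma/2,3\gamma/2]$ and the second in $[0,\gamma]$. This proves the bounds on $m_1^{(-)}$.

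\subsection{Chiral parameters}
\label{numbers}

We take $f=107$~MeV and $\Lambda=630$~MeV, as in Refs.~\cite{OR,TCR}. The meson masses are $(m_\pi,m,m_\eta)=(138,495,547)$~MeV, and $(\delta_\Lambda,\delta_\Sigma,\delta_\Xi)=(177,254,379)$~MeV. With $h=\sqrt{3/2}$, the couplings in the bases $(\Kb N,\pi\Sigma,\eta\Lambda,K\Xi)$ and $(\Kb N,\pi\Sigma,\pi\Lambda,\eta\Sigma,K\Xi)$ are \cite{OR}
\[
C^0=\begin{pmatrix}3&-h&\sqrt3h&0\\-h&4&0&h\\ \sqrt3h&0&0&-\sqrt3h\\0&h&-\sqrt3h&3\end{pmatrix},\qquad
C^1=\begin{pmatrix}1&-1&-h&-h&0\\-1&2&0&0&1\\-h&0&0&0&-h\\-h&0&0&0&-h\\0&1&-h&-h&1\end{pmatrix}.
\]

We assume $\Pi^p(0,\vec k)\ge-k^2$, meaning that the static $p$-wave attraction does not exceed the kinetic term. For a pure $s$-wave model this is no restriction. Then $\Omega_k\ge m$ and $\gamma\bar\nu_1\le\gamma\Lambda^3/(12\pi^2m)<0.187$.

A loop with an undressed meson of mass $m_i$ and a kinematic weight not exceeding one has
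\[
\nu_i\le\frac1{8\pi^2}\Big[\Lambda\sqrt{\Lambda^2+m_i^2}-m_i^2\,{\rm arsinh}\frac{\Lambda}{m_i}\Big].
\]
We may therefore take $(\gamma\bar\nu_i)^{-1}=4.96$, $7.8$ and $7.3$ for $\pi$, $\eta$ and $K$. To allow for pion dressing with the vertex (\ref{matched}), we replace $4.96$ by $2.5$. This admits pion loops of almost twice the free weight.

Diagonal dominance gives $N_Y\ge{\rm diag}(d_i)$, where $d_i=N_{ii}-\sum_{j\in Y,\,j\ne i}|N_{ij}|$. All the $d_i$ are positive here, so $\bar a\ge A_{11}-\sum_iv_i^2/d_i$. For the vertex (\ref{matched}),
\[
\frac{\bar a^0}\gamma\ge3-\frac{0.83}{4.00}-\frac{3.04}{6.86}>2.34,\qquad
\frac{\bar a^1}\gamma\ge1-\frac{0.553}{3.11}-\frac{1.012}{1.96}-\frac{0.83}{7.35}>0.19 .
\]
Condition (c) follows from $N_Y>0$ and $\bar a>0$ in the $\Kb N$ sector, and from $2\gamma\bar\nu_1<1$ in the $KN$ sector. Equation (\ref{tbar}) gives $\bar t^{\,0}+3\bar t^{\,1}>2.17\gamma$, so Eq.~(\ref{cond}) holds. At $\rho_0=0.17$~fm$^{-3}$ one has $\gamma\rho_0=57.0$~MeV, and Result 2 becomes
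\begin{equation}
L\le\min\Big(0.8,\ 0.1\frac\rho{\rho_0}\Big),\qquad
-143\ {\rm MeV}\le\frac{\rho_0}{\rho}\,m_1^{(-)}\le-28\ {\rm MeV}.
\label{final}
\end{equation}

Result 1, which covers $T>0$, does not need Eq.~(\ref{cond}). The full matrix $N$ remains diagonally dominant for $(\gamma\bar\nu_\pi)^{-1}=1.6$, so (c) allows thermal pion loops of three times the free weight.

\subsection{Complete energy dependence of the vertex}
\label{full}

We now return to Eq.~(\ref{WT}) at $T=0$, with undressed mesons in the inelastic loops. We assume that $\mu_i$ is supported in $x\ge\delta_i$ for $i\ge2$. For free baryons this holds while the nucleon Fermi kinetic energy is below $m_\pi$, which is the case up to $7\rho_0$.

The inelastic channels can be eliminated before the iteration, as in Ref.~\cite{KL}. The elastic kernel becomes
\[
U(z)=V_{11}+V_{1Y}R_YV_{Y1},\qquad R_Y=(G_Y^{-1}-V_{YY})^{-1}.
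\]
We subtract the energy-independent term $U(0)$, so that the elastic amplitude keeps the zero which the tree amplitude has at $z=0$. \emph{With this subtraction, Results 1 and 2 at $T=0$ and the bounds (\ref{final}) hold for the vertex (\ref{WT}).}

To prove this, we write $\hat A=\gamma C_{YY}$, $v=\gamma C_{Y1}$, $\delta={\rm diag}(\delta_i)$ and $H=(\hat A\delta+\delta\hat A)/2$. Then $V_{YY}=H-z\hat A$ and $V_{Y1}=(\delta/2-z)v$. We need the three matrices
\[
N^{(l)}=\bar\nu_Y^{-1}+\big(\hat A_{ij}\,e^{(l)}_{ij}\big),\qquad
e^{(0)}_{ij}=1,\quad e^{(1)}_{ij}=\frac{\delta_i+\delta_j}{2\sqrt{\delta_i\delta_j}},\quad e^{(2)}_{ij}=\frac13\Big(1+\frac{\delta_i}{\delta_j}+\frac{\delta_j}{\delta_i}\Big).
\]
All $e^{(l)}_{ij}$ are below $1.21$, so every off-diagonal absolute row sum is below $1.21\times3.45\gamma<4.2\gamma$. Every diagonal entry is at least $4.96\gamma$. The three matrices are therefore positive definite.

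Since $N^{(0)}>0$, the argument of Sec.~\ref{ladder} shows that $R_Y$ is the Cauchy transform of a positive matrix measure. For $y\ge0$,
\[
-R_Y^{-1}(-y)\ge yN^{(0)}+\delta^{1/2}N^{(1)}\delta^{1/2}>0 ,
\]
while $R_Y^{-1}(z)\ge zN^{(0)}-{\rm const}>0$ at large positive $z$. The measure thus has compact support in $x>0$, bounded uniformly in $\vec p$. It follows that $U$ is a real linear polynomial plus $\int x^2d\tilde\mu(x)/(z-x)$, where $x^2d\tilde\mu=V_{1Y}(x)\,dR_Y(x)\,V_{Y1}(x)\ge0$. Equivalently,
\begin{equation}
U(z)-U(0)=-\alpha z+z^2\int\frac{d\tilde\mu(x)}{z-x},\qquad\alpha=-U'(0).
\label{U}
\end{equation}
Comparing slopes at infinity gives $a_\infty\equiv\alpha-\int d\tilde\mu\ge\bar a$, where $\bar a$ is now computed with $A=\gamma C$. The estimate of Sec.~\ref{numbers} reads
\[
\frac{\bar a^0}\gamma\ge3-\frac{1.5}{7.73}-\frac{4.5}{5.67}>2.01,\qquad
\frac{\bar a^1}\gamma\ge1-\frac1{5.96}-\frac{1.5}{3.73}-\frac{1.5}{6.57}>0.20 .
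\]
Hence $\bar t^{\,0}+3\bar t^{\,1}>2.03\gamma$, and Eq.~(\ref{cond}) holds.

We also need $\alpha\le\gamma C_{11}$. Let $g=-G_Y(0)$ and $\psi=R_Y(0)V_{Y1}(0)$. Differentiating $U$, and inverting the definition of $\psi$, we find
\[
\alpha-\gamma C_{11}=2v^T\psi+\psi^T\big[(G_Y^{-1})'(0)+\hat A\big]\psi,\qquad v=-2\delta^{-1}(g^{-1}+H)\psi .
\]
The support condition implies $(G_Y^{-1})'(0)\le(\delta g)^{-1}$ and $\delta g\le\bar\nu_Y$. Substituting $v$ therefore gives $\alpha-\gamma C_{11}\le-3\psi^TN^{(2)}\psi\le0$.

Equation (\ref{U}) is the elastic kernel of a two-channel model $V=-zA$ with $A_{11}=\alpha$, $A_{12}=1$, $A_{22}=0$ and $\mu_2=\tilde\mu$. Although this $A$ depends on $\vec p$ and $\vec q$, it obeys
\[
\nu^{-1}+A>0,\qquad \det(1+\nu A)=1+a_\infty\nu_1\ge1,\qquad 0\le\nu_2\le\alpha\le\gamma C_{11}.
\]
The arguments of Sec.~\ref{ladder} then give Eq.~(\ref{rep}), with $r$ supported in $x\ge0$ and with uniform moment bounds. They also give $A_{11}-|r|=a_\infty/(1+a_\infty\nu_1)\ge\bar t$. Together with $A_{11}\le\gamma C_{11}$, these are the only properties of the $\Kb N$ amplitude used in the proofs of Results 1 and 2. The one change is that now $b_\Kb=\rho\langle\alpha\rangle\le-b_K$.

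\section{Sum rules without crossing symmetry}

The conventional prescription uses a separate self-energy for each meson, with $s$-wave part $\Pi_a=\rho\langle{\cal T}_{a,11}\rangle$, and takes $S_a$ from the corresponding propagator at positive energies. Each propagator still has the form (\ref{F}), with its own probability measure $P_a$. By Sec.~\ref{rules}, this iteration also preserves the bounds (\ref{adm}). It cannot, however, satisfy the sum rules.

\begin{result}
Let $T=0$ and $\rho>0$, and use either vertex under the assumptions made above. Suppose that the $p$-wave self-energy vanishes at the external momentum considered, as it does at $q=0$. Then, for any admissible input with $\langle|r_\Kb|+|r_K|\rangle>0$, the conventional prescription gives $m_0^{(+)}>1$. In particular, this holds for its admissible self-consistent solutions.
\end{result}

Indeed, for $y>0$,
\[
F_a(-y)=-y+\frac{\Omega_q^2}y+b_a-\rho\Big\langle\int\frac{y\,dr_a}{x+y}\Big\rangle,\qquad
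F_a'(-y)=1+\frac{\Omega_q^2}{y^2}+\rho\Big\langle\int\frac{x\,dr_a}{(x+y)^2}\Big\rangle .
\]
Thus $F_a$ has exactly one negative zero, $-y_a$. The part of $P_a$ discarded by the prescription is a single pole, of weight $1/F_a'(-y_a)\le y_a^2/(y_a^2+\Omega_q^2)$. Adding the two equations $F_a(-y_a)=0$ gives
\[
(y_\Kb+y_K)\Big(1-\frac{\Omega_q^2}{y_\Kb y_K}\Big)<b_\Kb+b_K\le0 ,
\]
so that $y_\Kb y_K<\Omega_q^2$. Consequently
\begin{equation}
m_0^{(+)}-1\ \ge\ 1-\sum_a\frac{y_a^2}{y_a^2+\Omega_q^2}
=\frac{\Omega_q^4-y_\Kb^2y_K^2}{(y_\Kb^2+\Omega_q^2)(y_K^2+\Omega_q^2)}>0 ,
\end{equation}
which proves the result.

For the vertex (\ref{matched}), expanding the pole weights to first order in the explicit factor $\rho$ gives
\[
m_0^{(+)}-1\simeq\rho\sum_a\Big\langle\int dr_a(x)\,\frac{2x+\Omega_q}{4(x+\Omega_q)^2}\Big\rangle .
\]
The typical values $\langle|r_a|\rangle\approx\gamma/2$ and $x\approx750$~MeV give about 2\% at $\rho_0$. This number is an estimate and not a bound. Its small size is consistent with the good numerical agreement of Refs.~\cite{ewsr,source}, where the integrals stop near 1~GeV.

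Apart from the crossed ladders and the factor $\phi$, our equations differ from those of Ref.~\cite{TCR} in using heavy-baryon kinematics and the zero at $z=0$ in the kernel, and in omitting the small nucleon-hole term of the elastic loop. The crossed ladders also shift the real part of the amplitudes, so a phenomenological application would require a refit to scattering data. The rules (\ref{high}) probe high energies and refer to a vertex without energy-dependent form factors. Finally, uniqueness at $T>0$ remains open. Hot nucleons can give energy to the meson, so the bound $we^{-\Delta\tau}\le1$ used in Result 2 fails, whereas existence and the sum rules are unaffected.

\end{document}
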